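\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\Nec}{\mathcal N\!\mathit{ec}}
\newcommand{\sset}{\mathit{s}\mathcal S\!\mathit{et}}
\newcommand{\Ch}{\mathfrak C}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
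\newcommand{\pp}{\mathbin{\widehat{\otimes}}}
\newcommand{\sM}[1]{s\cM_{/#1}}
\newcommand{\PSh}{[\Ch W^{\op},\cM]}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Un}{Un}

\title[Straightening for non-cartesian enrichment]{A straightening-unstraightening construction for non-cartesian enrichment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the straightening theorem of Moser--Rasekh--Rovelli from $(\infty,n)$-categories to weak enrichment in a monoidal model category $\cV$ whose product need not be cartesian or symmetric, with coefficients in any cofibrantly generated $\cV$-model category $\cM$. It suffices that $\cV$ be simplicial, or braided with cofibrant unit. For every Reedy cofibrant precategory $W$ in $\cV$, we show that right fibrations over $W$ have the same homotopy theory as $\cM$-valued presheaves on the homotopy coherent categorification $\Ch W$. The comparison is a Quillen equivalence when $\cM$ is combinatorial and all of its objects are cofibrant, and an example shows that this last hypothesis cannot be omitted.
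\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Presheaves and fibrations}
A presheaf on a higher category involves infinitely many coherences, and these are usually handled by encoding the presheaf as a fibration. Lurie's straightening theorem \cite[Theorem 2.2.1.2]{Lur09} justifies this practice. For every simplicial set $W$, it gives a Quillen equivalence between right fibrations over $W$ and simplicial presheaves on $\Ch W$. Because $W$ is arbitrary, one can use small presentations of the base and argue cell by cell.

Moser, Rasekh and Rovelli proved the corresponding statement for $(\infty,n)$-categories \cite[Theorem A]{MRR23}. Their base is any precategory $W$ in $\Theta_{n-1}$-spaces, that is, any simplicial object with $W_0$ discrete. They obtain an enriched Quillen equivalence between double $(\infty,n-1)$-right fibrations over $W$ and enriched presheaves on the categorification $\Ch W$ of \cite{MRR22}.

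\subsection*{Towards a straightening without projections}
Several related results are available.
\begin{enumerate}[leftmargin=0.7cm]
\item Boavida de Brito \cite{BdB18} and Rasekh \cite{Ras21} construct Quillen equivalences over strict nerves, working with spaces and with cartesian localizations of simplicial presheaves.
\item At the level of $\infty$-categories, straightening is known over iterated Segal spaces \cite{Nui21}, internally to an $\infty$-topos \cite{Mar22}, and for $(\infty,\omega)$-categories \cite{Lou24}. Gepner and Heine \cite{GH26} study fibrations in oriented category theory.
\item In the linear setting, Koszul duality compares comodules over a dg coalgebra with modules over its cobar construction \cite{Pos11,HL22}. This is an analogue of straightening whose proof uses the additive structure.
\end{enumerate}

In the first two items, a fibration is a map to the base. For a general tensor product, a presheaf $F$ does not give rise to such a map. The $m$-simplices of its category of elements should be $W_m\otimes F$, and this object has no projection to $W_m$. For the same reason, the nerve of an enriched category has no outer faces. Following Leinster \cite{Lei00} and Bacard \cite{Bac10}, Lowen and Mertens \cite{LM23} replace the outer faces by comultiplications $W_{p+q}\to W_p\otimes W_q$. We take their \emph{templicial objects} as our precategories, and we replace a map $P\to W$ by coactions
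\[ \nu_{p,q}\colon P_{p+q}\to W_p\otimes P_q . \]
Coactions play a similar role in Tamaki's strict enriched Grothendieck construction \cite{Tam09}. The objects $P_m$ may now lie in any category $\cM$ on which the enriching category acts. We obtain a category $\sM W$, which is the usual slice category in the setting of \cite{MRR23}. A \emph{right fibration} is a Reedy fibrant object for which the maps $\nu_{m,0}$ are weak equivalences.

Two difficulties arise. There are no representable objects over $W$ to which computations could be reduced. Moreover, $W_m\otimes-$ need not preserve limits or fibrations, so that even a Reedy model structure on $\sM W$ is not formally available.

\subsection*{A straightening for monoidal model categories}
Let $\cV$ be a monoidal model category which is simplicial, or braided with cofibrant unit. More generally, it is enough to have an interval in the sense of Definition~\ref{def:interval}. Let $\cM$ be a cofibrantly generated $\cV$-model category, and let $W$ be a Reedy cofibrant precategory in $\cV$. No Segal or fibrancy condition is imposed on $W$. The main result combines Theorem~\ref{thm:quillen} and Proposition~\ref{prop:enriched}.

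\begin{theoremA}\label{A}
Suppose that $\cM$ is combinatorial and that all of its objects are cofibrant. Then $\sM W$ has a combinatorial model structure whose cofibrations are the Reedy cofibrations and whose fibrant objects are the right fibrations. There is a Quillen equivalence, natural in $W$,
\[ \St_W\colon \sM W\rightleftarrows \PSh_{\mathrm{proj}}\colon \Un_W . \]
When $\cM=\cV$, it is enriched over $\cV$.
\end{theoremA}

The underlying equivalence of homotopy theories needs neither of these two hypotheses on $\cM$. This is Theorem~\ref{thm:homotopy}.

\begin{theoremA}\label{B}
The functor $\St_W$ induces an equivalence from the $\infty$-category of Reedy cofibrant right fibrations over $W$, localized at the fiberwise weak equivalences, to the $\infty$-category underlying $\PSh_{\mathrm{proj}}$. For such a right fibration $P$ and every object $a$ of $W$, the map $P_0(a)\to(\St_WP)(a)$ is a weak equivalence.
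\end{theoremA}

One might therefore expect Theorem~\ref{A} to hold for every combinatorial $\cM$. We disprove this in Theorem~\ref{thm:counter}.

\begin{theoremA}\label{C}
There are $\cV$, $\cM$ and $W$ as above, with $\cM$ proper and combinatorial, such that no model structure on $\sM W$ with the Reedy cofibrations makes $\St_W\dashv\Un_W$ a Quillen equivalence.
\end{theoremA}

These results apply as follows.
\begin{enumerate}[leftmargin=0.7cm]
\item Let $\cV=\cM$ be the model category of complete Segal $\Theta_{n-1}$-spaces. Then every precategory is Reedy cofibrant, and Theorem~\ref{A} is \cite[Theorem A]{MRR23}, with the same model structures and functors (Proposition~\ref{prop:MRR}). The proof given here uses no earlier straightening theorem.
\item Over the same bases, the coefficients may lie in any cofibrantly generated model category enriched in $(\infty,n-1)$-categories. One may also use any other cartesian model, simplicial or not.
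\item The theorems apply to dg and spectral precategories, and to precategories enriched in $(\infty,n)$-categories with the Gray tensor product, for $n\leq\infty$ (Example~\ref{ex:examples}).
\item For left proper combinatorial $\cM$, Theorem~\ref{B} holds over \emph{every} monoidal model category, once $\cM$ is replaced by a Quillen equivalent category of simplicial objects (Proposition~\ref{prop:nointerval}).
\end{enumerate}

\subsection*{Necklaces with tails}
We add a tail to the necklaces of Dugger--Spivak \cite{DS11}, and write $\St_WP$ as a cell complex with one cell for each tailed necklace. The proof then has two main steps. First, if $P$ is a right fibration, all cells but one cancel in pairs, by turning the tail into a bead. This is a non-linear form of the acyclicity of the cobar construction. Second, we show that a cofibrant replacement of $\Un_WF$ is a right fibration for fibrant $F$. For this we construct explicit homotopies, since these survive tensoring with $W_m$ even though fibrations do not.

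Several tools are adapted from earlier work. Coends over necklaces in a monoidal category, and the coreflection of lax objects into strong ones, come from \cite{LM23,Mer24}. The Reedy structure extends that of Borges Marques--Mertens \cite{BMM23}, and Reedy induction for colax functors appears in \cite{Bac13}. Intervals are due to Berger--Moerdijk \cite{BM06}. Our use of cylinders is a variant of the dual of Quillen's path object argument; compare \cite{HKRS17}.

\subsection*{Notations and conventions}
\begin{itemize}[leftmargin=0.6cm]
\item $\Delta_\bot\subseteq\Delta$ consists of the maps preserving $0$, and $\Delta_f\subseteq\Delta_\bot$ of the maps preserving both endpoints. For $\alpha\colon[p']\to[p]$ in $\Delta_f$ and $\beta\colon[q']\to[q]$ in $\Delta_\bot$, their concatenation is $\alpha\vee\beta\colon[p'+q']\to[p+q]$.
\item $i\pp j$ is the pushout-product of $i$ and $j$, and $\one$ is the monoidal unit.
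\item The \emph{gluing lemma} is the fact that, among cofibrant objects, pushouts along cofibrations and colimits of chains of cofibrations preserve weak equivalences \cite[Corollary 5.1.6, Lemma 5.2.6]{Hov99}.
\end{itemize}

\section{Precategories and homotopy coherent categorification}

We fix the setting in Section~\ref{ss:flat} and define objects over a precategory in Section~\ref{ss:precat}. Tailed necklaces are introduced in Section~\ref{ss:tailed}, and the categorification in Section~\ref{ss:cat}.

\subsection{Flat maps and intervals}\label{ss:flat}

Throughout, $\cV$ is a cocomplete monoidal category whose product preserves colimits in each variable, and $\cM$ is a cofibrantly generated model category with a left action $\otimes\colon\cV\times\cM\to\cM$. We assume that the action preserves colimits in the first variable, and that each $A\otimes-$ has a right adjoint $(-)^A$. A model structure on $\cV$ matters only through the following notion.

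\begin{defn}
A map $i$ of $\cV$ is \emph{flat} if $i\pp-$ preserves the cofibrations and the trivial cofibrations of $\cM$. An object $A$ is \emph{flat} if $\emptyset\to A$ is flat, that is, if $A\otimes-$ is left Quillen.
\end{defn}

Flat maps are closed under coproducts, pushouts, transfinite composites and pushout-products, and $\one$ is flat. If $\cV$ is a monoidal model category and $\cM$ is a $\cV$-model category, every cofibration of $\cV$ is flat.

\begin{defn}\label{def:interval}
A \emph{segment} \cite{BM06} is a monoid $H$ in $\cV$, with multiplication denoted by $\max$ and unit $\delta_0$, together with a monoid map $\epsilon\colon H\to\one$ and a map $\delta_1\colon\one\to H$ such that
\[ \epsilon\delta_1=\id,\qquad {\max}\circ(\delta_1\otimes H)=\delta_1\epsilon={\max}\circ(H\otimes\delta_1). \]
It is an \emph{interval} if the following conditions hold.
\begin{enumerate}[label=(\roman*),leftmargin=0.9cm]
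\item $H$ has a half-braiding $H\otimes A\cong A\otimes H$ for which $\max$, $\delta_0$, $\delta_1$ and $\epsilon$ are maps in the Drinfeld center of $\cV$.
\item The map $\partial=(\delta_0,\delta_1)\colon\one\amalg\one\to H$ is flat.
\item The functors $\delta_0\pp-$ and $\delta_1\pp-$ send cofibrations of $\cM$ to trivial cofibrations.
\end{enumerate}
\end{defn}

We fix an interval $H$, and use (i) without mention to move copies of $H$ past other factors. If $X\in\cM$ is cofibrant, then $H\otimes X$ is a cylinder object for $X$.

\begin{ex}\label{ex:examples}
Let $\cV$ be a monoidal model category and $\cM$ a $\cV$-model category. We call $\cV$ \emph{simplicial} if it receives a central monoidal left Quillen functor from $\sset$. The image of $\Delta[1]$ is then an interval. If $\cV$ is braided with cofibrant unit, an interval exists by Proposition~\ref{prop:braided}. In the following cases, $\cM$ is moreover combinatorial with all objects cofibrant.
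\begin{enumerate}[leftmargin=0.7cm]
\item $\cV$ and $\cM$ are chain complexes over a commutative ring, with the projective and the injective model structure respectively.
\item $\cV$ and $\cM$ are symmetric spectra, with the stable and the injective stable model structure respectively \cite[\S5.3]{HSS00}.
\item $\cV=\cM$ is the category of pre-complicial sets with the Gray tensor product and the saturated $n$-complicial model structure \cite{ORV20,CKM20}. Tensoring on either side with the marked $1$-simplex agrees with the cartesian product, so the marked $1$-simplex is an interval.
\end{enumerate}
\end{ex}

\subsection{Precategories and objects over them}\label{ss:precat}

For a set $S$, the category $\cV^{S\times S}$ is monoidal and acts on the product model category $\cM^S$ by
\[ \textstyle (A\otimes B)(a,c)=\coprod_b A(a,b)\otimes B(b,c),\qquad (A\otimes X)(a)=\coprod_b A(a,b)\otimes X(b). \]
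We view objects of $\cV$ as diagonal matrices, and call a map of matrices flat if its entries are flat. A monoid $\cC$ in $\cV^{S\times S}$ is a $\cV$-category with object set $S$. Left $\cC$-modules in $\cM^S$ are the $\cM$-valued presheaves on $\cC$, and form a category $[\cC^{\op},\cM]$.

\begin{defn}[\cite{LM23}]
A \emph{precategory}, or templicial object, with object set $S$ is a functor $W\colon\Delta_f^{\op}\to\cV^{S\times S}$ with $W_0=\one$, together with natural and coassociative maps $\mu_{p,q}\colon W_{p+q}\to W_p\otimes W_q$ which are the unit isomorphisms when $p=0$ or $q=0$.
\end{defn}

The latching object $L_mW$ is the colimit of the $W_k$ over the surjections $[m]\to[k]$ with $k<m$. We call $W$ \emph{flat} if every latching map $\ell_m^W\colon L_mW\to W_m$ is flat. This holds when $W$ is \emph{Reedy cofibrant}, meaning that the entries of these maps are cofibrations. If $W$ is flat, so are the objects $L_mW$ and $W_m$, since they are cell complexes on the maps $\ell_k^W$. From now on, $W$ is a flat precategory with object set $S$.

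\begin{defn}\label{def:over}
An \emph{object over $W$} is a functor $P\colon\Delta_\bot^{\op}\to\cM^S$ together with maps $\nu_{p,q}\colon P_{p+q}\to W_p\otimes P_q$ such that
\[ \nu_{p',q'}(\alpha\vee\beta)^*=(\alpha^*\otimes\beta^*)\nu_{p,q},\qquad (\mu_{p,q}\otimes P_r)\nu_{p+q,r}=(W_p\otimes\nu_{q,r})\nu_{p,q+r},\qquad \nu_{0,q}=\id . \]
These objects, with the natural transformations commuting with $\nu$, form a category $\sM W$. We call $P_0(a)$ the \emph{fiber} of $P$ at $a\in S$.
\end{defn}

Colimits in $\sM W$ are computed levelwise. A map is a \emph{Reedy (trivial) cofibration} if its underlying map of $\Delta_\bot^{\op}$-diagrams is one. Thus Reedy cofibrations are levelwise cofibrations, and they are trivial exactly when they are levelwise weak equivalences.

\begin{prop}\label{prop:cartesian}
Let $\cV=\cM$ be a presheaf category with the cartesian product. Then precategories with object set $S$ are simplicial objects $W$ with $W_0=S$, and $\sM W$ is equivalent to the category of simplicial objects equipped with a map to $W$.
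\end{prop}

\begin{proof}
Identify $\cV^{S\times S}$ and $\cV^S$ with slices of $\cV$, so that $\otimes$ becomes $\times_S$. Both claims can be checked in sets, where the first is in \cite[\S2.1]{LM23}; the components of $\mu$ are the front and back faces.

Given $\pi\colon P\to W$, map $P_m$ to $S$ by the first vertex, and set
\[ \nu_{p,q}(x)=(\pi(x)|_{[0,p]},\,x|_{[p,p+q]}). \]
Conversely, given $\nu$, define $\pi$ as the first component of $\nu_{m,0}$, and $x|_{[p,p+q]}$ as the second component of $\nu_{p,q}(x)$. Every map of $\Delta$ is uniquely a map of $\Delta_\bot$ followed by the inclusion of a final segment. The last components of the three axioms say that these two kinds of operators make $P$ a simplicial object. The remaining components say that $\pi$ is simplicial and that $\nu$ is given by the displayed formula.
\end{proof}

\subsection{Tailed necklaces}\label{ss:tailed}

\begin{defn}
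A \emph{tailed necklace} is a pair $T=(m,J)$ with $0\in J\subseteq[m]$. The elements of $[m]$ are its \emph{vertices} and those of $J$ its \emph{joints}. The segments between consecutive joints are its \emph{beads}, and $[\max J,m]$ is its \emph{tail}. A map $(k,J)\to(m,K)$ is a map $\alpha\colon[k]\to[m]$ of $\Delta_\bot$ with $K\subseteq\alpha(J)$. This defines a category $\cT$.
\end{defn}

The objects with $m\in J$ span the category $\Nec$ of necklaces \cite[Proposition 3.4]{LM23}. The objects $[m]\coloneqq(m,\{0\})$ span a copy of $\Delta_\bot$. Concatenation gives a functor $\vee\colon\Nec\times\cT\to\cT$, and every object is uniquely of the form $U\vee[q]$ with $U\in\Nec$. For $T=(m,J)$ we put
\[ T^+=(m,J\cup\{m\}). \]
The identity of $[m]$ is a map $T^+\to T$.

A map $\alpha\colon(k,J)\to(m,K)$ is a \emph{face} if it is injective, and a \emph{degeneracy} if it is surjective and $K=\alpha(J)$. Taking images shows that every map is uniquely a degeneracy followed by a face. The faces of $(m,J)$ form the face poset $\{0,1,*\}^{[m]\setminus J}$ of a cube: each vertex outside $J$ is omitted ($0$), made a joint ($1$), or kept as it is ($*$).

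\begin{rmk}\label{rmk:order}
The objects other than $[0]$ are partitioned into pairs $\{T^+,T\}$ with $T\neq T^+$. Order these pairs so that $(m,|[m-1]\setminus J|)$ is lexicographically non-decreasing. List $[0]$ first and then the pairs, with $T^+$ immediately before $T$. This gives an enumeration $T_0,T_1,\ldots$ of the objects in which proper faces raise the index and proper degeneracies lower it. Hence $\cT$ is a Reedy category. Faces and degeneracies of necklaces are necklaces, so $\Nec$ is a Reedy subcategory.
\end{rmk}

\begin{constr}
For $T=(m,J)$, let $H^T=\bigotimes_{i\in[m]\setminus J}H$. A map $\alpha\colon(k,J)\to(m,K)$ acts in coordinates by
\[ (t_i)_{i\notin J}\longmapsto \big(\max\nolimits_{\alpha(i)=j}t_i\big)_{j\notin K}. \]
Here $t_i=1$ for $i\in J$, an empty maximum is $0$, and unused coordinates are discarded by $\epsilon$. The formula neither permutes nor repeats variables, so it defines a map in the center of $\cV$. For $j\in K$ the same maximum equals $1$, because $1$ is absorbing. It follows that $T\mapsto H^T$ is a functor. It satisfies $H^{U\vee T}=H^U\otimes H^T$, and its latching map $\partial H^T\to H^T$ is an iterated pushout-product of $\partial$, hence flat.
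\end{constr}

\begin{constr}\label{constr:PT}
Let $P$ be an object over $W$. If $U\in\Nec$ has beads of lengths $p_1,\ldots,p_r$, put
\[ W_U=W_{p_1}\otimes\cdots\otimes W_{p_r},\qquad P_{U\vee[q]}=W_U\otimes P_q . \]
A map $\alpha$ of $\cT$ factors as $(k,J)\to(m,\alpha(J))\to(m,K)$. The second factor acts by cutting at the additional joints, using $\mu$ and $\nu$. The first acts by the tensor product of the restrictions of $\alpha$ to the beads and the tail, using $W_0=\one$ for collapsed beads. Coassociativity says that cuts compose. Naturality and the unit conditions allow a cut to be moved past a restriction. We therefore obtain functors on $\Nec^{\op}$ and $\cT^{\op}$, with $P_{U\vee T}=W_U\otimes P_T$ naturally in $U$ and $T$.
\end{constr}

\begin{lemma}\label{lem:latching}
For $U$ as above, the latching map $L_UW\to W_U$ is $\ell^W_{p_1}\pp\cdots\pp\ell^W_{p_r}$. For $T=U\vee[q]$, the latching map $L_TP\to P_T$ is the pushout-product of this map with $L_qP\to P_q$. In particular, it is a cofibration if $P$ is Reedy cofibrant.
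\end{lemma}

\begin{proof}
A degeneracy out of $(m,J)$ is determined by the set of edges $\{i-1,i\}$ which it collapses. So the cube of degeneracies of $T$ is the product of the cubes of surjections out of its beads and its tail. On this cube $P$ is the tensor product of the corresponding diagrams, and $\otimes$ preserves colimits in each variable. The same applies to $W$.
\end{proof}

\subsection{Homotopy coherent categorification}\label{ss:cat}

\begin{defn}
The \emph{homotopy coherent categorification} of $W$ is the $\cV$-category
\[ \Ch W=\int^{U\in\Nec}H^U\otimes W_U, \]
with object set $S$ and composition induced by concatenation.
\end{defn}

\begin{rmk}\label{rmk:cells}
We will use the skeletal filtration of coends over a Reedy category. Let $Z_n\subseteq\cT(-,-)$ consist of the maps which factor through some $T_i$ with $i\leq n$. By \cite[\S6]{RV14}, $Z_n$ is obtained from $Z_{n-1}$ by attaching $\cT(-,T_n)\times\cT(T_n,-)$, via composition, along the pairs $(\alpha,\beta)$ for which $\alpha$ is not a degeneracy or $\beta$ is not a face. For $P\in\sM W$, apply the colimit-preserving functor
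\[ \Phi(Z)=\int^{T,T'}Z(T,T')\cdot H^T\otimes P_{T'} . \]
Then $\int^TH^T\otimes P_T$ is the colimit of the objects $X_n=\Phi(Z_n)$. We have $X_0=P_0$, and $X_{n-1}\to X_n$ is a pushout of the \emph{cell}
\[ c_T=(\partial H^T\to H^T)\pp(L_TP\to P_T),\qquad T=T_n . \]
There is an analogous filtration of $\Ch W$, indexed by $\Nec$.
\end{rmk}

\begin{prop}
The matrix $\Ch W$ is flat, and $\PSh$ admits the projective model structure.
\end{prop}

\begin{proof}
The cells of $\Ch W$ are flat by Lemma~\ref{lem:latching}. So the monad $\Ch W\otimes-$ on $\cM^S$ preserves colimits, cofibrations and trivial cofibrations. Relative cell complexes of modules on the free generating (trivial) cofibrations are therefore (trivial) cofibrations in $\cM^S$, and the transfer theorem \cite[Theorem 11.3.2]{Hir03} applies.
\end{proof}

\section{Right fibrations over a precategory}

In Section~\ref{ss:reedy} we show that objects over $W$ can be built one level at a time. In Section~\ref{ss:horns} we define right fibrations and give a horn-filling criterion for them.

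\subsection{Reedy induction}\label{ss:reedy}

\begin{defn}
A \emph{lax object} is a functor $X\colon\cT^{\op}\to\cM^S$ with associative and unital maps $W_U\otimes X_T\to X_{U\vee T}$, natural in $U\in\Nec$ and $T\in\cT$. It is \emph{strong} if these maps are invertible. Maps of lax objects are natural transformations commuting with the action.
\end{defn}

Construction~\ref{constr:PT} identifies $\sM W$ with the full subcategory of strong objects; one recovers $\nu_{p,q}$ from the face $[p]^+\vee[q]\to[p+q]$. Let $\cT^{(n)}\subseteq\cT$ be the full subcategory of objects whose tail has length at most $n$. Replacing $\cT$ by $\cT^{(n)}$ gives \emph{$n$-truncated} lax objects. By the same construction, the strong ones amount to the data and axioms of Definition~\ref{def:over} in total degree at most $n$.

We write $X_m=X_{[m]}$, and $L_mX$ and $M_mX$ for the latching and matching objects at $[m]\in\cT$. Thus $L_mX$ is the usual latching object, and $M_mX$ is the limit of the $X_T$ over the proper faces of the $m$-cube. Both objects, and the canonical map between them, depend only on the $(m-1)$-truncation of $X$.

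\begin{lemma}\label{lem:extension}
Let $m\geq0$ and let $P$ be a strong $(m-1)$-truncated object.
\begin{enumerate}[label=(\alph*),leftmargin=0.8cm]
\item Strong $m$-truncated extensions of $P$ correspond to factorizations $L_mP\to P_m\to M_mP$ of the canonical map.
\item Fix such an extension and an $m$-truncated lax object $X$. Extensions of an $(m-1)$-truncated map $f\colon P\to X$ correspond to maps $P_m\to X_m$ compatible with $L_mf$ and $M_mf$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cT_m$ be the full subcategory of objects with at most $m+1$ vertices. Its last object is $[m]$, and all its other objects lie in $\cT^{(m-1)}$. By ordinary Reedy induction \cite[\S15.2]{Hir03}, the data in (a) and (b) describe the extensions to $\cT_m$ of the functor and of the natural transformation.

In (a), such an extension provides the operators and the maps $\nu_{p,q}$ in total degree at most $m$. The axioms of Definition~\ref{def:over} in this range follow by applying it to commutative diagrams in $\cT_m$.

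In (b), the component at $U\vee T$ has to be $W_U\otimes P_T\to W_U\otimes X_T\to X_{U\vee T}$. With this definition, naturality for a map $\beta$ implies naturality for every $\alpha\vee\beta$. By the factorization in Construction~\ref{constr:PT}, each map of $\cT^{(m)}$ is a composite of two maps $\alpha\vee\beta$ with $\beta$ in $\cT_m$.
\end{proof}

\begin{defn}
A map $X\to Y$ of lax objects is a \emph{Reedy (trivial) fibration} if each relative matching map $X_m\to M_mX\times_{M_mY}Y_m$ is a (trivial) fibration. We call $X$ \emph{Reedy fibrant} if each $X_m\to M_mX$ is a fibration.
\end{defn}

These conditions are imposed only at the objects $[m]$. It does not follow formally that a Reedy trivial fibration is a levelwise weak equivalence.

\begin{prop}\label{prop:factor}
\begin{enumerate}[label=(\alph*),leftmargin=0.8cm]
\item Reedy cofibrations of $\sM W$ have the left lifting property against Reedy trivial fibrations of lax objects, and Reedy trivial cofibrations have it against Reedy fibrations.
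\item A map from $P\in\sM W$ to a lax object $X$ factors functorially through an object of $\sM W$, as a Reedy cofibration followed by a Reedy trivial fibration. It also factors as a Reedy trivial cofibration followed by a Reedy fibration.
\item The inclusion of $\sM W$ into lax objects has a right adjoint $X\mapsto X^\flat$, and the relative matching maps of $X^\flat\to X$ are invertible.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:extension}(b), extending a lift to level $m$ is a lifting problem between a relative latching map and a relative matching map. This proves (a). For (b), suppose that $P\to P'\to X$ has been constructed below level $m$. Define $P'_m$ by factoring
\[ P_m\amalg_{L_mP}L_mP'\longrightarrow M_mP'\times_{M_mX}X_m \]
in $\cM^S$, and apply Lemma~\ref{lem:extension}. For (c), define inductively $X^\flat_m=M_mX^\flat\times_{M_mX}X_m$. The argument for (a) shows that every map from a strong object to $X$ lifts uniquely to $X^\flat$.
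\end{proof}

By the retract argument, the Reedy fibrations and Reedy trivial fibrations of $\sM W$, as well as its Reedy fibrant objects, are characterized by the lifting properties in (a).

\subsection{Right fibrations and horns}\label{ss:horns}

\begin{defn}
An object $P$ over $W$ satisfies the \emph{Segal condition} if $\nu_{m,0}\colon P_m\to W_m\otimes P_0$ is a weak equivalence for all $m$. It is a \emph{right fibration} if it is moreover Reedy fibrant.
\end{defn}

\begin{defn}
For $m\geq1$ and a lax object $X$, let $\Lambda_mX$ be the limit of the $X_T$ over the proper faces of $[m]$ which contain the vertex $m$. The maps $X_m\to\Lambda_mX$ are the \emph{horn maps} of $X$.
\end{defn}

\begin{lemma}\label{lem:horn}
Let $X$ be a lax object and let $m\geq1$.
\begin{enumerate}[label=(\alph*),leftmargin=0.8cm]
\item The object $\Lambda_mX$ is also the limit over the open box, consisting of all proper faces other than $(*,\ldots,*,0)$. Moreover, $M_mX\cong\Lambda_mX\times_{M_{m-1}X}X_{m-1}$.
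\item If every map $X_T\to X_{T^+}$ is invertible, so are the horn maps of $X$.
\item If $P\to X$ is a Reedy trivial fibration and the horn maps of $X$ are trivial fibrations, then so are the horn maps of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every face of the open box is contained in a smallest proper face containing the vertex $m$: replace a final coordinate $0$ by $*$. So the two limits agree by cofinality. The boundary of the cube is the union of the open box and the closed face $(*,\ldots,*,0)$, and these meet in the boundary of that face. This gives the pullback.

(b) A compatible family is determined by its components at the faces $T^+$, all of which lie below $[m]^+$. So $\Lambda_mX\to X_{[m]^+}$ is a monomorphism. Its composite with the horn map is invertible, so both maps are invertible.

(c) Factor the horn map of $P$ as
\[ P_m\to M_mP\times_{M_mX}X_m\to\Lambda_mP\times_{\Lambda_mX}X_m\to\Lambda_mP . \]
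The first map is the $m$-th relative matching map. By (a), the second is a base change of the $(m-1)$-st relative matching map. The third is a base change of the horn map of $X$.
\end{proof}

The next result compensates for the failure of $W_m\otimes-$ to preserve limits and fibrations.

\begin{prop}\label{prop:contraction}
Let $P\in\sM W$ be levelwise cofibrant.
\begin{enumerate}[label=(\alph*),leftmargin=0.8cm]
\item A Reedy trivial fibration from $P$ to a levelwise cofibrant object of $\sM W$ is a levelwise weak equivalence.
\item If the horn maps of $P$ are trivial fibrations, then $P$ satisfies the Segal condition.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cI\subseteq\cT$ be either the subcategory of all faces, or that of the faces preserving the last vertex. Call a \emph{system} a functor $R\colon\cI^{\op}\to\cM^S$ with $R_{U\vee T}=W_U\otimes R_T$, naturally with respect to faces in $\Nec$ and maps in $\cI$. Let $M^\cI_mR$ be its matching object at $[m]$, which involves only the $R_q$ with $q<m$. Every map of $\cI$ with target $U\vee[q]$ is the concatenation of a face of $U$ and a map of $\cI$ with target $[q]$. Hence a map of systems is the same as a sequence of maps $R_m\to R'_m$ commuting with the matching maps.

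Let $f\colon P\to Q$ be a map of levelwise cofibrant systems such that each $P_m\to M^\cI_mP\times_{M^\cI_mQ}Q_m$ is a trivial fibration. We claim that every $f_m$ is a weak equivalence. By induction on $m$, the map $f$ has the right lifting property against levelwise cofibrations of systems. Applying this to $\emptyset\to Q$ gives a section $s$ of $f$. Since $H$ is central, $T\mapsto H\otimes P_T$ is a system, and $P\amalg P\to H\otimes P\to P$ are maps of systems. The first is a levelwise cofibration. So $(\id,sf)\colon P\amalg P\to P$ extends to a map $H\otimes P\to P$ over $Q$. Thus $f_ms_m=\id$, and $s_mf_m$ is left homotopic to the identity. The claim follows.

Taking all faces proves (a). For (b), take the faces preserving the last vertex. On this category $T\mapsto T^+$ is a functor commuting with $U\vee-$, so $Q_T=P_{T^+}$ is a system. It is levelwise cofibrant, as $Q_m=W_m\otimes P_0$. The maps $T^+\to T$ induce $f\colon P\to Q$ with $f_m=\nu_{m,0}$. The proof of Lemma~\ref{lem:horn}(b) gives $Q_m\cong M^\cI_mQ$ for $m\geq1$. So the relative matching maps of $f$ are the identity of $P_0$ and the horn maps of $P$, and the claim applies.
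\end{proof}

\section{Straightening-unstraightening: construction and fibers}

We construct the adjunction in Section~\ref{ss:def}. In Section~\ref{ss:fibers} we compute the straightening of a right fibration.

\subsection{The adjunction and its naturality}\label{ss:def}

\begin{defn}
The \emph{straightening} of $P\in\sM W$ is the presheaf
\[ \St_WP=\int^{T\in\cT}H^T\otimes P_T, \]
on which $\Ch W$ acts by concatenation.
\end{defn}

For a presheaf $F$, put $\widehat F_T=F^{H^T}$. This is a lax object, whose action is adjoint to the composite
\[ H^U\otimes H^T\otimes W_U\otimes F^{H^T}\cong (H^U\otimes W_U)\otimes(H^T\otimes F^{H^T})\to\Ch W\otimes F\to F . \]
We define the \emph{unstraightening} by $\Un_WF=(\widehat F)^\flat$. For instance, $(\Un_WF)_0=F$ and $(\Un_WF)_1=(W_1\otimes F)\times_FF^H$.

\begin{prop}\label{prop:adjunction}
The functor $\St_W$ is left adjoint to $\Un_W$. It sends Reedy (trivial) cofibrations to projective (trivial) cofibrations. It sends levelwise weak equivalences between Reedy cofibrant objects to weak equivalences.
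\end{prop}

\begin{proof}
Maps $\St_WP\to F$ in $\cM^S$ are natural transformations $P\to\widehat F$. By construction, maps of presheaves correspond to maps of lax objects. So Proposition~\ref{prop:factor}(c) gives the adjunction.

For a map $F\to G$, the relative matching maps of $\widehat F\to\widehat G$ are its pullback-cotensors with the flat maps $\partial H^{[m]}\to H^{[m]}$. Hence $F\mapsto\widehat F$ sends (trivial) fibrations to Reedy (trivial) fibrations, and the second claim follows from Proposition~\ref{prop:factor}(a).

By Lemma~\ref{lem:latching}, a levelwise weak equivalence between Reedy cofibrant objects induces a weak equivalence between Reedy cofibrant $\cT^{\op}$-diagrams. It therefore induces weak equivalences on all latching objects. The last claim now follows from Remark~\ref{rmk:cells} and the gluing lemma.
\end{proof}

\begin{rmk}\label{rmk:twisting}
Explicitly, a map $\St_WP\to F$ is a family of maps $\phi_m\colon H^{\otimes m}\otimes P_m\to F$, compatible with $\Delta_\bot$, with the following property. For $1\leq p\leq m$, the restriction of $\phi_m$ to the face $t_p=1$ is obtained by applying $\nu_{p,m-p}$, then $\phi_{m-p}$, and then the action of $H^{\otimes(p-1)}\otimes W_p$ on $F$.
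\end{rmk}

A \emph{map of precategories} $f\colon W\to W'$ consists of a map $f\colon S\to S'$ of object sets and maps $W_m(a,b)\to W'_m(fa,fb)$ compatible with $\Delta_f$, with $\mu$, and with the identifications in level $0$. It induces a $\cV$-functor $\Ch f$, and restriction along $\Ch f$ has a left Quillen adjoint $(\Ch f)_!$. It also induces a colimit-preserving functor
\[ \textstyle f_!\colon\sM W\to\sM{W'},\qquad (f_!P)_m(a')=\coprod_{fa=a'}P_m(a), \]
where the coaction is obtained from $\nu$ by applying $f$.

\begin{prop}\label{prop:basechange}
There is a natural isomorphism $\St_{W'}f_!\cong(\Ch f)_!\St_W$.
\end{prop}

\begin{proof}
By Remark~\ref{rmk:twisting}, a map $\St_{W'}f_!P\to F$ and a map $\St_WP\to(\Ch f)^*F$ are both given by maps $H^{\otimes m}\otimes P_m(a)\to F(fa)$, subject to the same equations.
\end{proof}

\subsection{Straightening of a right fibration}\label{ss:fibers}

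\begin{prop}\label{prop:fibers}
If $P\in\sM W$ is Reedy cofibrant and satisfies the Segal condition, then $P_0\to\St_WP$ is a weak equivalence in $\cM^S$.
\end{prop}

\begin{proof}
The filtration of Remark~\ref{rmk:cells} starts at $P_0$ and consists of cofibrations between cofibrant objects. By Remark~\ref{rmk:order}, its steps come in pairs $X\to X'\to X''$, which attach first $c_{T^+}$ and then $c_T$, for some $T=(m,J)$ with $m\notin J$. It suffices to show that each such map $X\to X''$ is a weak equivalence.

We first compare the two cells. Put $D=H^{T^+}$, so that $H^T=D\otimes H$. Write $c_{T^+}\colon A^+\to B^+$, and let
\[ c=(\partial D\to D)\pp(L_TP\to P_T)\colon A\to B . \]
The face $T^+\to T$ induces a map of arrows $c\to c_{T^+}$. For any $T'=U\vee[q]$, the map $P_{T'}\to P_{T'^+}$ is $W_U\otimes\nu_{q,0}$. It is a weak equivalence, because $W_U$ is flat and $\nu_{q,0}$ is a weak equivalence between cofibrant objects. The degeneracies of $T$ and of $T^+$ are both indexed by the surjections $\sigma$ out of $[m]$, and have targets $\sigma T$ and $(\sigma T)^+$. So $L_TP\to L_{T^+}P$ is the colimit over $\sigma\neq\id$ of the weak equivalences $P_{\sigma T}\to P_{(\sigma T)^+}$. Both diagrams on this direct poset are cofibrant by Lemma~\ref{lem:latching}, so the colimit is a weak equivalence. By the gluing lemma, $A\to A^+$ and $B\to B^+$ are weak equivalences between cofibrant objects.

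We next examine the attaching map of $c_T$. Moving the last factor of $D\otimes H$ to the front identifies $c_T$ with
\[ \partial\pp c\colon (H\otimes A)\amalg_{A\amalg A}(B\amalg B)\to H\otimes B . \]
Let $Y=(H\otimes A)\amalg_AB$ be the domain of $\delta_0\pp c$. It is the image under $\Phi$ of the subfunctor of $\cT(-,T)\times\cT(T,-)$ consisting of the pairs $(\alpha,\beta)$ for which $\alpha$ factors through a proper face of $T$ other than $T^+$, or $\beta$ is not a face. For such a pair, $\beta\alpha$ factors through an object preceding $T^+$. So composition in $\cT$ induces a map $Y\to X$, through which the restriction of the attaching map to $Y$ factors. On the other copy of $B$, the attaching map is the composite $B\to B^+\to X'$. The two resulting maps $A\to X$, through $Y$ and through $A^+$, agree because both are induced by composition in $\cT$. Therefore the attaching map of $c_T$ factors through
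\[ w\colon X\amalg_AB\longrightarrow X\amalg_{A^+}B^+=X' , \]
and $w$ is a weak equivalence between cofibrant objects by the gluing lemma.

Attaching $c_T$ to $X\amalg_AB$ yields $X^\dagger=X\amalg_Y(H\otimes B)$. The map $X\to X^\dagger$ is a pushout of the trivial cofibration $\delta_0\pp c$. The map $X^\dagger\to X''$ is the pushout of $w$ along the cofibration $X\amalg_AB\to X^\dagger$, so it is a weak equivalence too.
\end{proof}

\section{Straightening-unstraightening: the equivalence}

We prove Theorems~\ref{B}, \ref{A} and \ref{C}, in this order, in Sections~\ref{ss:homotopy}--\ref{ss:counter}. In Section~\ref{ss:MRR} we return to $(\infty,n)$-categories.

\subsection{Equivalence of homotopy theories}\label{ss:homotopy}

A map between Reedy cofibrant objects over $W$ is a \emph{contravariant equivalence} if its straightening is a weak equivalence.

\begin{rmk}\label{rmk:fiberwise}
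By Proposition~\ref{prop:fibers}, a map between Reedy cofibrant right fibrations is a contravariant equivalence if and only if it is a weak equivalence on all fibers. By the Segal condition, this holds if and only if it is a levelwise weak equivalence.
\end{rmk}

\begin{prop}\label{prop:counit}
Let $F$ be a fibrant presheaf, and let $P\to\widehat F$ be a Reedy trivial fibration with $P\in\sM W$ Reedy cofibrant. Then $P$ is a right fibration, its horn maps are trivial fibrations, and the adjoint map $\St_WP\to F$ is a weak equivalence.
\end{prop}

\begin{proof}
The lax object $\widehat F$ is Reedy fibrant by the proof of Proposition~\ref{prop:adjunction}, and hence so is $P$. By Lemma~\ref{lem:horn}(a), the $m$-th horn map of $\widehat F$ is obtained by cotensoring $F$ with the open box inclusion $\partial\pp\cdots\pp\partial\pp\delta_1$. The pushout-product of this inclusion with a cofibration is a trivial cofibration, so this horn map is a trivial fibration. By Lemma~\ref{lem:horn}(c), the horn maps of $P$ are trivial fibrations. Thus $P$ satisfies the Segal condition by Proposition~\ref{prop:contraction}(b).

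The composite $P_0\to\St_WP\to F$ is the trivial fibration $P_0\to\widehat F_0$. Its first factor is a weak equivalence by Proposition~\ref{prop:fibers}, and hence so is the second.
\end{proof}

Let $F\to F^{\mathrm f}$ be a functorial fibrant replacement of presheaves. For Reedy cofibrant $P$, put $F_P=(\St_WP)^{\mathrm f}$. Use Proposition~\ref{prop:factor}(b) to factor the canonical map $P\to\widehat{F_P}$ as a Reedy cofibration $j_P\colon P\to RP$ followed by a Reedy trivial fibration.

\begin{lemma}\label{lem:resolution}
The object $RP$ is a right fibration and $j_P$ is a contravariant equivalence. If $P$ is a right fibration, then $j_P$ has a retraction and the horn maps of $P$ are trivial fibrations.
\end{lemma}

\begin{proof}
The first sentence follows from Proposition~\ref{prop:counit} and $2$-out-of-$3$. If $P$ is a right fibration, then $j_P$ is a Reedy trivial cofibration by Remark~\ref{rmk:fiberwise}. It has a retraction because $P$ is Reedy fibrant. So the horn maps of $P$ are retracts of those of $RP$.
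\end{proof}

\begin{thm}\label{thm:homotopy}
Let $\mathbf C$ be the category of Reedy cofibrant objects over $W$, with the contravariant equivalences. Let $\mathbf R\subseteq\mathbf C$ be the full subcategory of right fibrations, with the fiberwise weak equivalences. Then both functors
\[ \mathbf R\hookrightarrow\mathbf C\xrightarrow{\ \St_W\ }\PSh \]
induce equivalences of $\infty$-categorical localizations. For $P\in\mathbf R$, the map $P_0\to\St_WP$ is a weak equivalence.
\end{thm}

\begin{proof}
For a presheaf $F$, factor $\emptyset\to\widehat{F^{\mathrm f}}$ functorially as a Reedy cofibration $\emptyset\to\Gamma F$ followed by a Reedy trivial fibration. By Proposition~\ref{prop:counit}, $\Gamma F$ lies in $\mathbf R$ and there are natural weak equivalences
\[ \St_W\Gamma F\to F^{\mathrm f}\leftarrow F . \]
In particular, $\Gamma$ preserves weak equivalences. For $P\in\mathbf C$, functoriality of the factorization gives natural maps
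\[ P\to RP\leftarrow\Gamma\St_WP . \]
They are contravariant equivalences, since the three straightenings map compatibly to $F_P$ by weak equivalences. If $P\in\mathbf R$, this zigzag lies in $\mathbf R$. Using Remark~\ref{rmk:fiberwise}, we conclude that $\Gamma$ is a homotopy inverse both to $\St_W$ and to its restriction to $\mathbf R$. The last claim is Proposition~\ref{prop:fibers}.
\end{proof}

\subsection{Quillen equivalence}\label{ss:quillen}

We use two results on locally presentable categories. First, the inverse image of a cofibrantly generated class of maps under a colimit-preserving functor is cofibrantly generated \cite[Remark 3.8]{MR14}. Second, Smith's theorem \cite[Theorem 1.7, Proposition 1.15]{Bek00} produces a combinatorial model structure from a cofibrantly generated class of cofibrations and a class $\cW$, provided that:
\begin{itemize}[leftmargin=0.6cm]
\item $\cW$ is accessible and accessibly embedded, is closed under retracts, and satisfies $2$-out-of-$3$;
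\item $\cW$ contains the maps with the right lifting property against all cofibrations;
\item the cofibrations in $\cW$ are closed under pushouts and transfinite composites.
\end{itemize}
The first condition holds for the weak equivalences of a combinatorial model category, and passes to inverse images under accessible functors \cite[\S A.2.6]{Lur09}.

\begin{thm}\label{thm:quillen}
Suppose that $\cM$ is combinatorial and that all of its objects are cofibrant. Then $\sM W$ has a combinatorial model structure whose cofibrations are the Reedy cofibrations and whose fibrant objects are the right fibrations. For this model structure, $\St_W\dashv\Un_W$ is a Quillen equivalence.
\end{thm}

\begin{proof}
\emph{The model structure.} The category $\sM W$ is obtained from $(\cM^S)^{\Delta_\bot^{\op}}$ by an inserter and an equifier of accessible functors. So it is accessible \cite[Theorem 2.72, Lemma 2.76]{AR94}, and being cocomplete it is locally presentable. The forgetful functor preserves colimits, so the Reedy cofibrations are cofibrantly generated. The small object argument gives an accessible functor $P\mapsto P^{\mathrm c}$ with Reedy cofibrant values, and natural Reedy trivial fibrations $P^{\mathrm c}\to P$.

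Let $\cW$ be the class of maps $f$ such that $f^{\mathrm c}$ is a contravariant equivalence. It satisfies the first condition above. By Proposition~\ref{prop:contraction}(a), all Reedy trivial fibrations of $\sM W$ are levelwise weak equivalences. By Proposition~\ref{prop:adjunction}, it follows that $\cW$ contains the levelwise weak equivalences, and that between Reedy cofibrant objects it consists of the contravariant equivalences. In particular, the second condition holds.

Let $i\colon P\to Q$ be a Reedy cofibration in $\cW$. Factor $P^{\mathrm c}\to Q$ as a Reedy cofibration $\tilde\imath\colon P^{\mathrm c}\to\tilde Q$ followed by a Reedy trivial fibration. Then $\St_W\tilde\imath$ is a trivial cofibration. Given a map $P\to P'$, factor $P^{\mathrm c}\to P'$ in the same way through an object $\tilde P'$. The map $\tilde P'\to\tilde P'\amalg_{P^{\mathrm c}}\tilde Q$ is a contravariant equivalence, since $\St_W$ preserves pushouts. By the gluing lemma it is levelwise weakly equivalent to $P'\to P'\amalg_PQ$, which therefore lies in $\cW$.

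Given a transfinite chain of Reedy cofibrations in $\cW$, construct a chain of Reedy cofibrant objects mapping to it, by factoring at successor stages and taking colimits at limit stages. By the gluing lemma, the comparison is a levelwise weak equivalence at every stage. The new chain straightens to a chain of trivial cofibrations, so the original composite lies in $\cW$. Smith's theorem now applies.

\emph{The trivial cofibrations.} With $i$ as above, the map $P\amalg_{P^{\mathrm c}}\tilde Q\to Q$ is a levelwise weak equivalence by the gluing lemma. Factor it as a Reedy cofibration followed by a Reedy trivial fibration. The first factor is then a Reedy trivial cofibration, and $i$ lifts against the second. This shows the following.
\begin{itemize}[leftmargin=0.9cm]
\item[$(*)$] Every trivial cofibration is a retract of a composite of two maps: a pushout of a trivial cofibration between cofibrant objects, and a Reedy trivial cofibration.
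\end{itemize}

\emph{The Quillen equivalence.} By $(*)$ and Proposition~\ref{prop:adjunction}, $\St_W$ is left Quillen. It reflects weak equivalences between cofibrant objects. For fibrant $F$, the composite $(\Un_WF)^{\mathrm c}\to\Un_WF\to\widehat F$ is a Reedy trivial fibration. So the derived counit is a weak equivalence by Proposition~\ref{prop:counit}. These two properties characterize Quillen equivalences \cite[Corollary 1.3.16]{Hov99}.

\emph{The fibrant objects.} First let $P$ be cofibrant. By Proposition~\ref{prop:factor}(c), the map $RP\to\Un_WF_P$ is a Reedy trivial fibration. So $RP$ is both fibrant and a right fibration. If $P$ has either of these properties, then the trivial cofibration $j_P$ has a retraction, by lifting or by Lemma~\ref{lem:resolution}. Hence $P$ has both.

Now let $P$ be arbitrary. If $P$ is fibrant, then it is Reedy fibrant. It is also levelwise weakly equivalent to the right fibration $P^{\mathrm c}$, so it is a right fibration. Conversely, if $P$ is a right fibration, then so is $P^{\mathrm c}$, which is therefore fibrant. Maps from cofibrant objects to $P$ lift to $P^{\mathrm c}$, so $P$ has the extension property for trivial cofibrations between cofibrant objects. As $P$ is Reedy fibrant, it is fibrant by $(*)$.
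\end{proof}

\begin{prop}\label{prop:enriched}
Keep the hypotheses of Theorem~\ref{thm:quillen}.
\begin{enumerate}[label=(\alph*),leftmargin=0.8cm]
\item For a map $f\colon W\to W'$ of flat precategories, $f_!$ is left Quillen. It is a Quillen equivalence if and only if $(\Ch f)_!$ is.
\item Let $\cU$ be a combinatorial monoidal model category with cofibrant unit, whose generating cofibrations have cofibrant domains. Suppose that $\cM$ is a right $\cU$-model category, and that the two actions make it a $(\cV,\cU)$-bimodule. Then $\St_W\dashv\Un_W$ is a Quillen equivalence of $\cU$-model categories.
\end{enumerate}
\end{prop}

\begin{proof}
All right adjoints needed below exist by local presentability.

(a) The functor $f_!$ preserves Reedy cofibrations and Reedy trivial cofibrations. By Proposition~\ref{prop:basechange}, it preserves trivial cofibrations between cofibrant objects. So it is left Quillen by $(*)$, and the second claim follows by $2$-out-of-$3$.

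(b) Let $\cU$ act levelwise on both sides. The coend formula gives $\St_W(P\otimes K)\cong(\St_WP)\otimes K$. The pushout-product axiom for presheaves is checked on the free generating maps.

Let $i$ be a cofibration of $\sM W$ and $g$ a cofibration of $\cU$. The relative latching maps of $i\pp g$ are the pushout-products of those of $i$ with $g$. So $i\pp g$ is a cofibration, and it is Reedy trivial if $i$ is Reedy trivial or $g$ is trivial. By $(*)$, it remains to treat a trivial cofibration $i$ between cofibrant objects and a generating cofibration $g$. In that case $i\pp g$ is a map between cofibrant objects, and its straightening $(\St_Wi)\pp g$ is a trivial cofibration.
\end{proof}

Taking $\cU=\cM=\cV$ completes the proof of Theorem~\ref{A}.

\subsection{A counterexample}\label{ss:counter}

Let $\cV=\sset^{\mathbb N}$ be the category of graded simplicial sets, with the convolution product and the degreewise model structure. It is a simplicial symmetric monoidal model category in which all objects are cofibrant. Let $G=\mathbb Z/2$, and let $\cM$ be the category of simplicial $G$-sets with the projective model structure. It is proper and combinatorial, and $G$ acts freely on its cofibrant objects. The functor $\tau X=G\times X/G$ is left Quillen and preserves simplicial tensors. So
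\[ \textstyle K\otimes X=\coprod_{k\geq0}K_k\times\tau^kX \]
makes $\cM$ a $\cV$-model category.

Let $A\in\cV$ be a point in degree $1$, so that $A\otimes X=\tau X$. Let $W$ be the nerve of the $\cV$-category with objects $0,1$ freely generated by the hom-object $A$ from $0$ to $1$. Explicitly, $W_m(a,b)$ is the coproduct of one copy of $A^{\otimes(b-a)}$ for each $\sigma\colon[m]\to[1]$ with $\sigma(0)=a$ and $\sigma(m)=b$. Then $W$ is Reedy cofibrant, and the only non-invertible cells of $\Ch W$ are those of $[0]$ and $[1]^+$. Hence a presheaf on $\Ch W$ consists of objects $F(0)$, $F(1)$ and a map $\tau F(1)\to F(0)$.

\begin{thm}\label{thm:counter}
For these $\cV$, $\cM$ and $W$, there is no model structure on $\sM W$ whose cofibrations are the Reedy cofibrations and for which $\St_W\dashv\Un_W$ is a Quillen equivalence.
\end{thm}

\begin{proof}
Given a map $e\colon Y\to\tau X$, define an object $E=E(X,Y)$ over $W$ by
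\[ \textstyle E_m(1)=X,\qquad E_m(0)=\coprod_{\sigma\in\Delta_\bot([m],[1])}Y . \]
The map $\nu_{p,q}$ is the identity on $X$. On the summand indexed by $\sigma$, it is the identity onto the copy of $Y$ indexed by $\sigma|_{[p,p+q]}$ if $\sigma(p)=0$. If $\sigma(p)=1$, it is the map $e$ into the copy of $A\otimes X$ indexed by $\sigma|_{[0,p]}$. The latching maps of $E$ are invertible above level $1$. By Lemma~\ref{lem:extension}(b), a map $E\to\widehat F$ consists of maps $X\to F(1)$ and $Y\to F(0)$, and a homotopy from the latter to $Y\to\tau X\to\tau F(1)\to F(0)$. So $\St_WE$ has value $X$ at $1$, and its value at $0$ is the mapping cylinder of $e$.

Suppose that the model structure exists. Take for $e$ the isomorphism $G\cong\tau G$. Then $E(G,\emptyset)\to E(G,G)$ is a cofibration between cofibrant objects whose straightening is a weak equivalence. It is therefore a trivial cofibration, and so is its pushout
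\[ E(*,\emptyset)\to E(*,G) \]
along $E(G,\emptyset)\to E(*,\emptyset)$. Choose Reedy trivial fibrations $P\to E(*,\emptyset)$ and $P'\to E(*,G)$ with cofibrant domains. Lifting gives a weak equivalence $P\to P'$, so $\St_WP\simeq\St_WP'$.

The structure map $G\to\tau(*)$ of $E(*,G)$ is invertible, and hence so are its maps $\nu_{m,0}$. By Lemma~\ref{lem:horn}(b,c) and Proposition~\ref{prop:contraction}(b), $P'$ satisfies the Segal condition. Proposition~\ref{prop:fibers} then gives $(\St_WP')(1)\simeq *$ and $(\St_WP')(0)\simeq G$.

On the other hand, $P_m(0)=\emptyset$ for all $m$, so $P$ is pushed forward from the sub-precategory on the object $1$. By Proposition~\ref{prop:basechange}, $(\St_WP)(0)=\tau X$, where $X=(\St_WP)(1)$ is cofibrant. Thus $X$ is a weakly contractible simplicial set with a free $G$-action such that $G\times X/G\simeq G$. This is impossible, since $\pi_1(X/G)\cong G$.
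\end{proof}

\subsection{The case of \texorpdfstring{$(\infty,n)$}{(infinity,n)}-categories}\label{ss:MRR}

Let $\cV=\cM=\sset^{\Theta_{n-1}^{\op}}$, with the cartesian model structure for complete Segal $\Theta_{n-1}$-spaces, and let $H=\Delta[1]$. We call this model structure \emph{local}. It is a left Bousfield localization of the \emph{injective} model structure, which is also cartesian. By Proposition~\ref{prop:cartesian}, precategories and objects over them have the same meaning as in \cite{MRR23}. By the Eilenberg--Zilber lemma, every precategory is Reedy cofibrant, and the Reedy cofibrations over it are the monomorphisms.

\begin{prop}\label{prop:MRR}
In this case $\Ch W$, the functor $\St_W$, and the model structure of Theorem~\ref{thm:quillen} agree with those of \cite{MRR23}.
\end{prop}

\begin{proof}
By \cite[Proposition 2.4.1]{MRR22} and \cite[Corollary 3.10]{DS11}, the hom-objects of the categorification used in \cite{MRR23} are the diagonals of the levelwise colimits of the cubes $\Delta[1]^U$ over the necklaces $U\to W$. Composition is concatenation. This is the coend defining $\Ch W$.

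For $P\to W$, let $C(P)=W\amalg_PP^{\triangleright}$, where the cone is formed at each level of $\Theta_{n-1}\times\Delta$ and has vertex $\top$. The straightening of \cite[\S3.1]{MRR23} is the colimit-preserving functor given on representables by $P\mapsto\Ch C(P)(-,\top)$. So it suffices to identify this presheaf naturally with $\St_WP$. Define $\kappa\colon\cT\to\Nec$ by $\kappa(m,J)=(m+1,J\cup\{m+1\})$. Coning off the tail gives natural maps $P_T(a)\to C(P)_{\kappa T}(a,\top)$. For a necklace $U=(m,J)$, put $U_{\leq i}=(i,J\cap[i])$. Sorting by the last vertex $i$ which is not sent to the final vertex, respectively to $\top$, gives
\[ \textstyle \Nec(U,\kappa T)\cong\coprod_{0\leq i<m}\cT(U_{\leq i},T),\qquad C(P)_U(a,\top)\cong\coprod_{0\leq i<m}P_{U_{\leq i}}(a). \]
Hence $U\mapsto C(P)_U(a,\top)$ is the left Kan extension of $T\mapsto P_T(a)$ along $\kappa^{\op}$. Since $H^{\kappa T}=H^T$, we obtain $\Ch C(P)(a,\top)\cong(\St_WP)(a)$. This respects the action, because $\kappa(U\vee T)=U\vee\kappa T$.

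The two model structures have the same cofibrations, so it remains to compare their fibrant objects \cite[Proposition E.1.10]{Joy08}. By \cite[\S2.1]{MRR23}, $P$ is fibrant there exactly when $P\to W$ is an injective fibration, the maps $P_m\to W_m\times_{W_0}P_0$ are injective weak equivalences, and the fibers are locally fibrant. The first two conditions say that $P$ is a right fibration for the injective structure on $\cM$.

Suppose that $P$ is a right fibration for the local structure. Then it is injectively Reedy fibrant with locally fibrant fibers. Its horn maps are trivial fibrations by Lemma~\ref{lem:resolution}. So Proposition~\ref{prop:contraction}(b) gives the injective Segal condition.

Conversely, suppose that the three conditions hold. The horn maps are again trivial fibrations, by Lemma~\ref{lem:resolution} for the injective structure. We show by induction that $P_m\to M_mP$ is a local fibration. For $m=0$ this is the condition on fibers. For $m\geq1$, the map $M_mP\to\Lambda_mP$ is a local fibration by Lemma~\ref{lem:horn}(a) and induction. So $P_m\to M_mP$ is an injective fibration between locally fibrant objects of the slice over $\Lambda_mP$. Such a map is a local fibration \cite[Proposition 7.21]{JT07}.
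\end{proof}

\appendix

\section{Existence of intervals}

In Section~\ref{ss:braided} we construct an interval in the braided case. In Section~\ref{ss:arbitrary} we treat an arbitrary monoidal model category by passing to simplicial objects.

\subsection{Braided monoidal model categories}\label{ss:braided}

\begin{prop}\label{prop:braided}
Let $\cV$ be a braided monoidal model category with cofibrant unit. Then $\cV$ contains a segment which is an interval for every $\cV$-model category.
\end{prop}

\begin{proof}
We use cubical sets without connections, with their geometric product \cite[\S8.4]{Cis06}. Let $K$ be the cubical set whose $k$-cubes are all functions $\{0,1\}^k\to\{0,1\}$. The operation sending $(f,g)$ to $(x,y)\mapsto\max(f(x),g(y))$ makes $K$ a segment. Its two endpoints are distinct, and the identity function is a $1$-cube joining them.

Choose a cylinder $\one\amalg\one\to C\to\one$ in $\cV$. By the universal property of the cube category, there is a colimit-preserving monoidal functor from cubical sets to $\cV$ sending the standard $1$-cube to $C$. It sends boundary inclusions to iterated pushout-products of $\one\amalg\one\to C$, and hence monomorphisms to cofibrations. So the image $H$ of $K$ is a segment for which $\partial$ is a cofibration. The composite $C\otimes H\to H\otimes H\to H$ is a left homotopy from the identity to $\delta_1\epsilon$. Thus $\epsilon$ is a weak equivalence, and $\delta_0,\delta_1$ are trivial cofibrations. The braiding provides the half-braiding.
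\end{proof}

\subsection{Arbitrary monoidal model categories}\label{ss:arbitrary}

Let $\cM$ be left proper and combinatorial. By \cite{Dug01}, the Reedy model structure on $\cM^{\Delta^{\op}}$ has a combinatorial left Bousfield localization $\cM'$ whose weak equivalences are the maps inducing weak equivalences on homotopy colimits. The model category $\cM'$ is simplicial, and the constant functor $\cM\to\cM'$ is a left Quillen equivalence.

\begin{prop}\label{prop:nointerval}
Let $\cV$ be any monoidal model category, $\cM$ a left proper combinatorial $\cV$-model category, and $W$ a Reedy cofibrant precategory in $\cV$. Let $\cV^{\Delta^{\op}}$ act levelwise on $\cM'$. Then $\Delta[1]\cdot\one$ is an interval and $W$ is flat. Hence Theorem~\ref{thm:homotopy} holds for $W$ with coefficients in $\cM'$.
\end{prop}

\begin{proof}
The segment $\Delta[1]\cdot\one$ is levelwise a coproduct of copies of the unit, so it is central. It is an interval because $\cM'$ is simplicial.

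Let $i\colon A\to B$ be an entry of $\ell^W_m$. The functor $i\pp-$ commutes with relative latching maps, so it preserves the cofibrations of $\cM'$. The functors $A\otimes-$ and $B\otimes-$ are left Quillen on $\cM$. They are therefore left Quillen for the Reedy structure, and commute with homotopy colimits of Reedy cofibrant objects. By the universal property of the localization \cite[Proposition 3.3.18]{Hir03}, they are left Quillen on $\cM'$. For a trivial cofibration $g$ of $\cM'$, the map $B\otimes g$ is a pushout of $A\otimes g$ followed by $i\pp g$. So $i\pp g$ is a weak equivalence by $2$-out-of-$3$.
\end{proof}

\end{document}
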